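# Uniqueness and instability of self-similar earthquake nucleation under the aging law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite time blowup of the slip rate in the quasi-static rate-and-state model of a fault with the aging law. For every ratio $a/b\in(0,1)$ of the friction parameters, we prove that there is exactly one self-similar nucleation profile up to translation. Its half-length equals the Rubin–Ampuero length up to a bounded error. We then prove that the profile is linearly and nonlinearly unstable when $a/b$ is close to $1$. The unstable eigenvalues accumulate on the line $\operatorname{Re}z=1/2$ with an explicit density, and purely imaginary eigenvalues occur along a sequence $a/b\to1$. The proofs use no computer assistance.

## 1. Introduction

An earthquake nucleates when slip on a fault accelerates from creep to seismic speed. The standard model of this stage couples quasi-static elasticity to the friction law of Dieterich and Ruina [5, 16]. For a straight fault between two elastic half-planes, with the aging law for the state variable, it reads

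$$
r\log V+\log\theta=\tau_0(x)-\Lambda\delta,\qquad \theta_t=1-V\theta,\qquad \delta_t=V,\qquad \Lambda=(-\partial_x^2)^{1/2}. \tag{1.1}
$$

Here $\delta$ is the slip, $V$ the slip rate, $\theta$ the state and $\tau_0$ the prestress. The only parameter is the ratio $r=a/b$ of the two friction coefficients, and the fault is velocity weakening when $0<r<1$. The unit of length is $L_b/2$, where $L_b=\bar\mu D_c/(b\sigma)$ is formed from the elastic modulus, the characteristic slip and the normal stress. In this model nucleation is a finite time blowup of $V$. The basic questions are the size of the patch on which it takes place and the stability of the process.

Rubin and Ampuero [15] found that for $r<0.3781$ healing is negligible, and slip accelerates on a fixed patch of half-length $1.3774L_b$. For larger $r$, which includes typical laboratory values, healing matters at leading order. For $r$ near $1$ they proposed, by an analogy with fracture, the half-length

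$$L_\infty=\frac{L_b}{\pi(1-r)^2}.$$

Viesca [20, 21] derived a free boundary problem for self-similar blowup at every $r<1$. He solved it numerically and recovered $L_\infty$ by formal asymptotics. His computations also show that the profile loses stability through a cascade of Hopf bifurcations as $r$ increases, after which the blowup is oscillatory or chaotic. See [22, 23] for recent accounts. As far as we know, the uniqueness of the profile, the law $L_\infty$ and the instability have not been proved. The mathematical literature on this friction law concerns mainly well-posedness; see e.g. [13].

We first state our result informally. The precise version is Theorem 2.

**Theorem 1.** *For every $0<r<1$, equation (1.1) has exactly one self-similar nucleation profile, up to translation. In physical units its half-length is $L_\infty+O(L_b)$. Any localized blowup whose slip has a limiting shape takes place on this patch, whether or not it is self-similar. For $r$ near $1$ the profile is linearly and nonlinearly unstable. As $r\to1$ the number of unstable eigenvalues tends to infinity, and they accumulate on the line $\operatorname{Re}z=1/2$.*

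Several ingredients are classical or adapted from other problems.

- Uniqueness through nondegeneracy along a branch follows the scheme of Frank and Lenzmann [6]. We obtain nondegeneracy by a different argument, which uses the Steklov formulation of [1]. Symmetry comes from moving planes in the form of [11].
- The eigenvalue count combines the Szegő–Kac theorem [12] with potential theory, as for non-Hermitian Toeplitz matrices [8]. Perturbations that are small in the Hilbert–Schmidt norm are treated in a related way in [7].
- The nonlinear estimate uses Volterra's entropy and averaging principle [9]. The quadratic part of the entropy has weights that are singular where the profile vanishes. Weighted estimates of this kind in rescaled variables, and their separation into a damping part and a finite rank part, appear in the work of Chen, Hou and Huang [4] and Chen and Hou [3].

Section 2 contains the rescaled equations and the main theorem. We construct the profile and prove its uniqueness in Section 3. Sections 4 and 5 treat linear and nonlinear instability, and Section 6 identifies the limiting shape of the slip. Section 7 discusses what remains open. Standard facts are collected in the Appendix.

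## 2. Outline of the main ingredients

We write $\|\cdot\|$ for the $L^2$ norm, $[w]^2=\langle\Lambda w,w\rangle$ and $\varepsilon=1-r$. The space $X_L$ consists of the functions in $H^{1/2}(\mathbb R)$ that vanish outside $I=(-L,L)$.

### 2.1. Dynamic rescaling formulation

Let $\phi=1/\theta$. Differentiating (1.1) in time gives

$$
rV_t=V(-\Lambda V+V-\phi),\qquad \phi_t=\phi(V-\phi). \tag{2.1}
$$

Given $T>0$, set $u=(T-t)V$, $\rho=(T-t)\phi$ and $s=\log\frac{T}{T-t}$. Then

$$
ru_s=u(-\Lambda u+u-\rho-r),\qquad \rho_s=\rho(u-\rho-1). \tag{2.2}
$$

At a steady state $(W,P)$ the two brackets equal $-\Sigma$ and $-Q$, where

$$\Sigma=\Lambda W-W+P+r,\qquad Q=1+P-W,\qquad W\Sigma=PQ=0.$$

Positive solutions grow where $\Sigma<0$ or $Q<0$, so we require $\Sigma,Q\ge0$. This forces $P=(W-1)_+$ and $Q=(1-W)_+$.

**Definition.** A *profile* is a nonzero function $0\le W\in H^1(\mathbb R)$ such that

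$$
\Sigma:=\Lambda W-\min(W,1)+r\ge0,\qquad W\Sigma=0\qquad\text{a.e.} \tag{2.3}
$$

This is the free boundary problem of [20, 21]. We assume neither symmetry nor compact support.

Part (a) of Theorem 2 shows that, after a translation, $\{W>0\}=I$ and $\Sigma>0$ outside $\bar I$. Linearize (2.2) and consider a mode $e^{zs}(w,p)$ with $\operatorname{Re}z\ge0$ and $z\ne0$. Then $w=0$ outside $I$, $p=Pw/(z+P)$, and

$$
A(z)w:=\Lambda w+\frac{rz}{W}w-\frac{z}{z+P}w=0\quad\text{in }I. \tag{2.4}
$$

We call $z$ an *eigenvalue* if (2.4) has a nonzero weak solution in $\mathcal X=\{w\in X_L:\int_I|w|^2/W<\infty\}$. It is an *even eigenvalue* if the solution can be taken even. Multiplicity means the order of the zero of the determinant (4.2). We have $A(1)W=0$, which reflects a change of blowup time.

We measure the distance to the profile by the entropy

$$
E(u,\rho)=\int_{\mathbb R} r\Big(u-W-W\log\frac uW\Big)+\Big(\rho-P-P\log\frac\rho P\Big)dx\ \ge 0 .
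$$

For $\operatorname{Re}z>0$ and a function $\zeta$ with $|\zeta|\le CW$, we define

$$
\Phi_{z,\zeta}(u,\rho)=\int_I\zeta\Big(r\log\frac uW-\frac{P}{z+P}\log\frac\rho P\Big)dx .
$$

Terms with a vanishing factor $W$ or $P$ are read as zero. Eigenfunctions satisfy $|\zeta|\le CW$ by Lemma 5.1. A *solution* of (2.1) is a positive pair $V\in C_t(H^1\cap L^1)$, $\phi\in C_t(L^1\cap L^\infty)$ that satisfies the equations for a.e. $x$.

### 2.2. Main result

**Theorem 2.** *Let $0<r<1$.*

*(a) There is exactly one profile $W$, up to translation. It can be taken even, and it belongs to $C^{1,1/2}(\mathbb R)$. It is strictly decreasing on $[0,L]$ and vanishes for $x\ge L$, where $L=L(r)$. Moreover, $\Sigma>0$ for $|x|>L$. There is $r_0\in(0,1)$ such that $L$ is constant on $(0,r_0]$, and continuous and strictly increasing on $[r_0,1)$. Finally,*

$$L(r)=\frac{2}{\pi(1-r)^2}+O(1)\qquad\text{as }r\to1 .$$

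*(b) For $k\ge0$ let $z_\pm(k)=\frac12\pm i\big(\frac2\pi k\coth\frac{\pi k}2-\frac14\big)^{1/2}$. For every $\varphi\in C_c(\{\operatorname{Re}z>0\})$,*

$$
\lim_{r\to1}\frac1{\log(1/\varepsilon)}\sum_{z}\varphi(z)=\frac1\pi\int_0^\infty\big(\varphi(z_+(k))+\varphi(z_-(k))\big)\,dk, \tag{2.5}
$$

*where the sum runs over the even eigenvalues with multiplicity. There is also a sequence $r_n\to1$ at which the profile has nonzero purely imaginary even eigenvalues.*

*(c) Let $z\neq1$ be an even eigenvalue with $\operatorname{Re}z>0$, and let $\zeta$ be an even eigenfunction. By (b), such $z$ exist for all $r$ near $1$. There are $E_*,C>0$ with the following property. Suppose that, for some $T>0$, a solution on $[0,T)$ with data $(V_0,\phi_0)$ satisfies*

$$
E(V_0,\phi_0)\le E_*,\qquad \sup_{t<T}E\big((T-t)V,(T-t)\phi\big)\le E_* . \tag{2.6}
$$

*Then $|\Phi_{z,\zeta}(V_0,\phi_0)|\le CE(V_0,\phi_0)$. There are smooth positive even data with arbitrarily small entropy that violate this inequality. For these data, (2.6) fails for every choice of $T$.*

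*(d) Let $(\delta,\theta)$ solve (1.1) on $[0,T)$ with $V,\theta>0$ and $\delta(\cdot,0)=0$. Suppose that, for some nonzero $U\in H^1$ and a.e. $x$,*

$$\frac{\delta(x,t)}{|\log(T-t)|}\to U(x),\qquad \frac{\Lambda\delta(x,t)}{|\log(T-t)|}\to\Lambda U(x)\qquad\text{as }t\to T .$$

*Then $U=W(\cdot-x_0)$ for some $x_0$. Moreover, $V(x,t)=(T-t)^{-1+\Sigma(x-x_0)/r+o(1)}$ for a.e. $x$.*

The numerical values, which we do not use, are $r_0\approx0.3781$ and $L(r_0)\approx2.7548$ [15, 19].

### 2.3. Main ingredients in the analysis

**(1) A linear problem for the derivative.** The function $-W'$ is a principal odd eigenfunction of $\Lambda$, weighted by the set where $W<1$. This gives a branch of profiles. A gap in the even spectrum shows that $r$ is monotone along the branch.

**(2) A convolution operator in the limit.** In the coordinate $x=L\tanh y$, the Green function of $I$ is translation invariant. On a $y$-interval of length about $2\log(1/\varepsilon)$, the potential in (2.4) becomes close to the constant $\frac\pi2z(z-1)$. The line $\operatorname{Re}z=1/2$ arises from this quadratic.

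**(3) Entropy controls the nonlinear terms.** The logarithms of $u$ and $\rho$ evolve linearly in $(u,\rho)$. Hence the error in the linearized dynamics is exactly the entropy density. No pointwise smallness is needed near the free boundaries.

## 3. The self-similar profile

### 3.1. A weighted eigenvalue problem

For $0\le S<L$, put $\ell=L-S$ and $Z=\{S<|x|<L\}$. Let $\mu_1^\pm\le\mu_2^\pm\le\cdots$ be the eigenvalues of

$$\Lambda w=\mu\mathbf 1_Zw\ \text{ in }I,\qquad w\in X_L,$$

on even ($+$) and odd ($-$) functions.

**Lemma 3.1.** *The eigenvalue $\mu_1^-$ is simple. Its eigenfunction is positive on $(0,L)$, and no other odd eigenfunction has one sign there. Moreover,*

$$1/\ell\le\mu_1^+<\mu_1^-<3/\ell\le\mu_2^+ .$$

*In particular, if $\mu_1^-=1$, then $1<\ell<3$ and $1$ is not an eigenvalue on even functions.*

*Proof.* By Lemma A.1, the Green function has kernels $g(y-y')\pm g(y+y')$ on even and odd functions. Both are strictly positive for $y,y'>0$, and the first is strictly larger. The Perron–Frobenius theorem gives the assertions on $\mu_1^-$ and the inequality $\mu_1^+<\mu_1^-$.

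Recall that $[w]^2$ is the least Dirichlet energy of an extension of $w$ to the upper half-plane. Given an even extension, delete the strip $|x|<S$ and join the two remaining pieces. This preserves $\int_Zw^2$ and does not increase the energy. So $\mu_k^+$ is at least its value for the pair $(0,\ell)$ in place of $(S,L)$. Conversely, we can insert such a strip into an odd extension and fill it with zero. So $\mu_1^-$ is at most its value for the pair $(0,\ell)$.

By scaling, it remains to treat $S=0$, $L=1$. Write $x=\cos\vartheta$ and $w=\sum a_n\sin n\vartheta$. Then

$$[w]^2=\frac\pi2\sum na_n^2,\qquad \int w^2dx\le\frac\pi2\sum a_n^2 .$$

Even functions involve only odd $n$, so $\mu_1^+\ge1$ and $\mu_2^+\ge3$. The odd test function $\sin2\vartheta$ gives $\mu_1^-\le15\pi/16<3$. ∎

### 3.2. Construction of a branch

For $\beta\in[0,1)$, scaling gives a unique $L=L_\beta$ such that $\mu_1^-=1$ when $S=\beta L$. The length $L_\beta$ is strictly increasing in $\beta$. Let $v$ be the odd eigenfunction that is positive on $(0,L)$. By Lemma A.1, $v\in C^{1/2}(\mathbb R)$. Define

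$$W_\beta(x)=\int_x^\infty v,\qquad\text{normalized by }W_\beta(S)=1 .$$

Then $W=W_\beta$ is even and of class $C^{1,1/2}$. In $I$ we have $(\Lambda W)'=\mathbf 1_ZW'=(\min(W,1))'$. Therefore

$$\Lambda W=\min(W,1)-r(\beta)\quad\text{in }I$$

for a constant $r(\beta)$. The function $\Lambda W$ is continuous on $\mathbb R$. For $x\ge L$ it equals $-\frac1\pi\int W(x')(x-x')^{-2}dx'$, which is negative and strictly increasing. It follows that $r(\beta)>0$ and that $\Sigma>0$ for $|x|>L$. Thus $W_\beta$ is a profile.

In $I$ the equation reads $\Lambda W=\varepsilon-Q$. Lemma A.2(ii) gives

$$
\pi\varepsilon=\int_Z\frac{Q\,dx}{\sqrt{L^2-x^2}},\qquad \varepsilon\int W=L-\frac12\int_IQ^2 . \tag{3.1}
$$

For the second identity, note that $\int_0^W(\min(\tau,1)-r)\,d\tau=\varepsilon W-\frac12+\frac12Q^2$. The first identity shows that

$$0<1-r(\beta)\le\tfrac2\pi\arccos\beta .$$

On the fixed interval $(-1,1)$, the weighted Green operator depends continuously on $\beta$ in the Hilbert–Schmidt norm. Its principal odd eigenvalue is simple. Hence $L_\beta$, $W_\beta$ (in the uniform norm) and $r(\beta)$ are continuous.

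**Lemma 3.2.** *The map $\beta\mapsto r(\beta)$ is an increasing bijection from $[0,1)$ onto $[r_0,1)$, where $r_0=r(0)$.*

*Proof.* The map is continuous, is less than $1$, and tends to $1$. So it suffices to prove local injectivity. Suppose that $\beta_n\ne\beta_n'$ both tend to $\beta$ and that $r(\beta_n)=r(\beta_n')$. The difference $d_n=W_{\beta_n}-W_{\beta_n'}$ is nonzero and satisfies

$$\Lambda d_n=c_nd_n+\Sigma_n-\Sigma_n',\qquad 0\le c_n\le1,$$

where $c_n\to\mathbf 1_Z$ a.e. in $I$. By (2.3), $(\Sigma_n-\Sigma_n')d_n\le0$. Hence $[d_n]\le\|d_n\|$.

A subsequence of $d_n/\|d_n\|$ therefore converges in $L^2$ to a nonzero even $d\in X_L$. On each compact subset of $I$, both $\Sigma_n$ and $\Sigma_n'$ vanish for large $n$. Thus $\Lambda d=\mathbf 1_Zd$ in $I$, which contradicts Lemma 3.1. ∎

For $r\le r_0$, the function $(r/r_0)W_0$ is a profile. So a profile exists for every $r$.

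### 3.3. Uniqueness

Let $W$ be any profile. On the open set $\{W>0\}$ it is locally $C^{1,\alpha}$ for some $\alpha>0$, and the equation holds pointwise.

**Compact support.** Fix $\varphi\in C^2$ with $0\le\varphi\le1$, $\varphi(0)=0$, and $\varphi=1$ outside $(-1,1)$. Suppose that $W(x_0)>0$. For $R>2$, let $\kappa=\sup_{|x-x_0|\le R}W$. On $|x-x_0|\le R$, the function $W-\kappa\varphi(\cdot-x_0)$ has a positive maximum at a point $x_1$ with $|x_1-x_0|<1$. At this point

$$\kappa-r\ge\Lambda W(x_1)\ge-C\kappa-C\|W\|_\infty/R .$$

Since $W\to0$ at infinity, this is impossible if we take $R$, and then $|x_0|$, large.

**Symmetry.** Put $x^\lambda=2\lambda-x$, $d_\lambda(x)=W(x)-W(x^\lambda)$ and $\psi=(d_\lambda)_+\mathbf 1_{x>\lambda}$. The kernel

$$k_\lambda(x,x')=(x-x')^{-2}-(x-x'^\lambda)^{-2}$$

is positive for $x,x'>\lambda$. By the antisymmetry of $d_\lambda$,

$$\pi\langle\Lambda(d_\lambda-\psi),\psi\rangle=\iint_{x,x'>\lambda}\psi(x)\Big((d_\lambda)_-(x')\,k_\lambda(x,x')+\frac{\psi(x')}{(x-x'^\lambda)^2}\Big)\ge0 .$$

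Where $\psi>0$ we have $W>0$, so (2.3) gives $\Lambda d_\lambda\le\psi$. Thus $[\psi]^2\le\|\psi\|^2$. By Lemma A.2(iii), $\psi=0$ whenever $|\{\psi>0\}|$ is small enough.

Let $\lambda_0$ be the least number such that $d_\lambda\le0$ on $(\lambda,\infty)$ for all $\lambda\ge\lambda_0$. Suppose that $d_{\lambda_0}\not\equiv0$. We claim that $d_{\lambda_0}(x)<0$ at every $x>\lambda_0$ with $W(x)>0$. Otherwise the equation holds at both $x$ and $x^{\lambda_0}$, and it gives

$$0=\Lambda d_{\lambda_0}(x)=-\frac1\pi\int_{\lambda_0}^\infty d_{\lambda_0}(x')k_{\lambda_0}(x,x')\,dx'>0 .$$

By the claim and dominated convergence, $|\{\psi>0\}|\to0$ as $\lambda\to\lambda_0$. So $\psi=0$ for $\lambda$ near $\lambda_0$, contrary to the choice of $\lambda_0$. Hence, after a translation, $W$ is even and nonincreasing on $[0,\infty)$.

**Identification.** Write $\{W>0\}=(-L,L)$ and $S=\inf\{x\ge0:W(x)<1\}$. The function $v=-W'\in L^2$ is odd, is nonnegative on $(0,L)$, and satisfies $\Lambda v=\mathbf 1_Zv$ in $I$. By Lemma A.2(i), $v=G(\mathbf 1_Zv)\in X_L$, where $G$ is the Green operator of $I$. Lemma 3.1 now shows that $L=L_\beta$ and $W=cW_\beta$, with $\beta=S/L$.

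If $S>0$, then $W(S)=1$, so $c=1$ and $r=r(\beta)$. If $S=0$, then $c\le1$ and $r=cr_0$. By Lemma 3.2, $r$ determines $W$.

### 3.4. The limit $r\to1$

We have $1<\ell<3$ and $L=\ell/(1-\beta)\to\infty$. Write

$$W=Y-GQ,\qquad Y=\varepsilon\sqrt{L^2-x^2}.$$

The first identity in (3.1) gives $\varepsilon\le CL^{-1/2}$. Also $\int GQ=\int_ZQ\sqrt{L^2-x^2}\le C\sqrt L$. The second identity in (3.1) then becomes $\frac\pi2\varepsilon^2L^2=L+O(1)$. Hence

$$
\varepsilon^2L=\frac2\pi+O(\varepsilon^2). \tag{3.2}
$$

This completes the proof of Theorem 2(a).

We also need a pointwise estimate. Let $x=L\tanh y$ and

$$j=\frac{dx}{dy}=L\operatorname{sech}^2y,\qquad N=\operatorname{artanh}\frac SL=\log\frac1\varepsilon+O(1).$$

The set $Z$ corresponds to $|y|>N$, and $j\le Ce^{-2(|y|-N)}$ there. Since $\int_a^\infty g\le Ce^{-a}$ for $a\ge0$, Lemma A.1 gives $0\le GQ\le Ce^{|y|-N}$ for $|y|\le N$. On this interval we also have $W\ge1$ and $Y=\varepsilon L\operatorname{sech}y$. Therefore

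$$
W=Y+O(e^{|y|-N}),\qquad W\asymp Y\asymp e^{N-|y|},\qquad |y|\le N. \tag{3.3}
$$

## 4. Linear instability

### 4.1. The determinant

We work in $L^2(\mathbb R,dy)$. Let $\mathcal G$ be convolution with $g$, so that $0\le\mathcal G\le\pi/2$. By Lemma A.1, the map $\psi\mapsto\mathcal G^{1/2}\psi$ is an isometry onto $(X_L,[\,\cdot\,])$. For a function $q$, set $M_q=\mathcal G^{1/2}q\,\mathcal G^{1/2}$. Its Hilbert–Schmidt norm satisfies

$$
\|M_q\|_{HS}^2=\iint \bar q(y)q(y')g(y-y')^2\,dy\,dy'\le\|g\|^2\|q\|^2 . \tag{4.1}
$$

Let $\chi=\mathbf 1_{|y|<N}$. After multiplication by $j$, the potential in (2.4) is $z\nu+q_z$, where

$$\nu=(1-\chi)\frac{rj}{W},\qquad q_z=j\Big(\chi\frac{rz}W-\frac z{z+P}\Big).$$

The weight $\nu$ is unbounded. Let $\mathcal B\ge0$ be the self-adjoint operator of the closed form $\int\nu|\mathcal G^{1/2}\psi|^2$. Equation (2.4) becomes $(1+z\mathcal B+M_{q_z})\psi=0$. Define

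$$
K(z)=(1+z\mathcal B)^{-1}M_{q_z},\qquad D(z)={\det}_2\big(1+K(z)\big)\big|_{\rm even}. \tag{4.2}
$$

The function $D$ is holomorphic for $\operatorname{Re}z>0$ and continuous up to the imaginary axis away from $0$. Its zeros are the even eigenvalues.

Test (2.4) with $\bar w$, and use $|z/(z+P)|\le1$ and $\operatorname{Re}z\ge0$. Every eigenpair then satisfies

$$
[w]^2\le\int|w|^2dx,\qquad r|z|\le\max W. \tag{4.3}
$$

By the analytic Fredholm theorem, the eigenvalues of either parity are discrete in $\operatorname{Re}z>0$. Away from them, $A(z)$ is invertible, with locally uniform bounds.

### 4.2. Comparison with a truncated convolution

Put $M=M_\chi$ and $c(z)=\frac\pi2z(z-1)$.

**Lemma 4.1.** *Uniformly for $z$ in compact subsets of $\{\operatorname{Re}z>0\}$ and $r$ near $1$,*

$$\|q_z\|_\infty\le C,\qquad \|M\|_{HS}\le CN^{1/2},\qquad \|K(z)-c(z)M\|_{HS}\le CN^{1/4}.$$

*Proof.* For $|y|<N$ we have $P=W-1$ and $j=Y^2/(\varepsilon^2L)$. Hence

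$$q_z=\frac{1}{\varepsilon^2L}\cdot\frac{Y^2}{W(W+z-1)}\cdot z\big(r(z-1)-\varepsilon W\big).$$

Here $|W+z-1|\ge W/C$ and $\varepsilon W\le Ce^{-|y|}$. For $|y|>N$ we have $q_z=-j$. By (3.2) and (3.3),

$$|q_z-c(z)\chi|\le C\big(e^{-|y|}+e^{-||y|-N|}\big)\qquad\text{on }\mathbb R .$$

Together with (4.1), this gives the first two bounds and $\|M_{q_z}-c(z)M\|_{HS}\le C$.

It remains to remove the factor $(1+z\mathcal B)^{-1}$. Let $\Pi$ be the orthogonal projection onto $\ker\mathcal B$. The operator $1-(1+z\mathcal B)^{-1}$ has norm at most $1$ and vanishes on $\ker\mathcal B$. So it suffices to estimate $(1-\Pi)M$.

The space $\ker\mathcal B$ corresponds to $X_S$. Apply Lemma A.1 to the interval $(-S,S)$, with coordinate $x=S\tanh y'$. It shows that $\Pi M\Pi$, restricted to $\ker\mathcal B$, is unitarily equivalent to $M_{\tilde\chi}$, where

$$\tilde\chi(y')=\frac{dy}{dy'}=\frac{\coth N}{1+\cosh^2y'/\sinh^2N}.$$

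Since $\|\tilde\chi-\chi\|\le C$, we obtain $\|\Pi M\Pi\|_{HS}\ge\|M\|_{HS}-C$. Consequently,

$$\|(1-\Pi)M\|_{HS}^2\le\|M\|_{HS}^2-\|\Pi M\Pi\|_{HS}^2\le CN^{1/2}.\qquad∎$$

Let $m(k)=k\coth\frac{\pi k}2$, the symbol of $\mathcal G^{-1}$, and let $\Gamma=\{z_\pm(k):k\ge0\}$. The roots of $m(k)+c(z)=0$ are $z_\pm(k)$. Define

$$h(z)=\frac1\pi\int_0^\infty\Big(\log\Big|1+\frac{c(z)}{m(k)}\Big|-\operatorname{Re}\frac{c(z)}{m(k)}\Big)dk .$$

This function is subharmonic, and it is harmonic off $\Gamma$. Its Riesz measure $\frac1{2\pi}\Delta h$ is the measure on the right side of (2.5).

**Lemma 4.2.** *For $z\notin\Gamma$, the inverses $(1+c(z)M)^{-1}$ are bounded uniformly in $N$. Moreover, $N^{-1}\log\big|{\det}_2(1+c(z)M)|_{\rm even}\big|\to h(z)$.*

*Proof.* We have $0\le M\le\pi/2$, and $1+c(z)\lambda\ne0$ for $\lambda\in[0,\pi/2]$. This gives the first assertion.

The operator $M$ has the same nonzero spectrum as $\chi\mathcal G\chi$, in each parity. For $n\ge2$, dominated convergence gives

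$$\operatorname{tr}(\chi\mathcal G\chi)^n=2Ng^{*n}(0)+o(N).$$

Inserting the reflection $y\mapsto-y$ in the trace gives a number between $0$ and $\int g^{*n}(2y)\,dy$. Therefore

$$\frac1N\operatorname{tr}_{\rm even}M^n\to g^{*n}(0)=\frac1\pi\int_0^\infty m(k)^{-n}dk .$$

Now approximate the continuous function $\lambda^{-2}\big(\log|1+c(z)\lambda|-\lambda\operatorname{Re}c(z)\big)$ uniformly on $[0,\pi/2]$ by polynomials. ∎

### 4.3. Distribution of the eigenvalues

The functions $h_r=N^{-1}\log|D|$ are subharmonic in $\{\operatorname{Re}z>0\}$. They are locally bounded above, uniformly in $r$, because $\log|D|\le\frac12\|K\|_{HS}^2\le CN$. Lemmas 4.1, 4.2 and A.3 give

$$
\limsup_{r\to1}h_r(z)\le h(z),\qquad z\notin\Gamma. \tag{4.4}
$$

We show that equality holds at $z=2$. The potential in (2.4) then has the sign of $r(2+P)-W$. For $r$ near $1$ this quantity is positive. On $Z$ it is at least $2r-1$, and elsewhere it equals $r-\varepsilon W\ge r-\varepsilon^2L$. Hence $2\mathcal B+M_{q_2}\ge0$, and

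$$(1+K(2))^{-1}=1-(1+2\mathcal B+M_{q_2})^{-1}M_{q_2}$$

is uniformly bounded. We can therefore apply Lemma A.3 with the two operators interchanged, which gives $h_r(2)\to h(2)$.

By Lemma A.4, every sequence $r\to1$ has a subsequence along which $h_r$ converges in $L^1_{\rm loc}$ to a subharmonic function $\tilde h$. We have $\tilde h(2)\ge h(2)$. By (4.4), $\tilde h\le h$ off $\Gamma$, first almost everywhere and then everywhere by the submean inequality.

The set $\{\operatorname{Re}z>0\}\setminus\Gamma$ is connected, because $m(0)=2/\pi$ and $4/\pi^2>1/4$. On this set $\tilde h-h$ is subharmonic and attains its maximum $0$ at $z=2$. Thus $\tilde h=h$ there. It follows that $h_r\to h$ in $L^1_{\rm loc}$. Taking Laplacians proves (2.5).

### 4.4. Purely imaginary eigenvalues

We first show that even eigenvalues stay away from $0$, locally uniformly in $r\in(r_0,1)$. Otherwise there are $r_n\to r$ and even eigenpairs $(z_n,w_n)$ with $z_n\to0$ and $\int|w_n|^2dx=1$. By (4.3), a subsequence of $w_n$ converges in $L^2(dx)$ to a nonzero even $w\in X_L$. We have $z_n/W_n\to0$ locally uniformly in $I$. We also have $z_n/(z_n+P_n)\to\mathbf 1_Z$ boundedly a.e. in $I$. Hence $\Lambda w=\mathbf 1_Zw$, which contradicts Lemma 3.1.

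Next, $D$ is jointly continuous in $(r,z)$ for $\operatorname{Re}z\ge0$, $z\ne0$. Indeed, $q_z$ is continuous in $L^2(dy)$, so $M_{q_z}$ is continuous in the Hilbert–Schmidt norm. If $r_n\to r$, then $\nu_n\to\nu$ a.e., with locally uniform bounds. By Fatou's lemma, any weak limit of $(1\pm i\mathcal B_n)^{-1}\psi$ lies in the form domain of $\mathcal B$. It solves the limiting equation against $\mathcal G^{-1/2}C_c^\infty$, which is a form core. So the resolvents converge weakly. Since the operators are self-adjoint, the resolvents converge strongly. Thus $K(z)$ is continuous in the Hilbert–Schmidt norm.

Suppose that there were no nonzero imaginary even eigenvalue for $r$ in some interval $(r_1,1)$. By (4.3) and the two preceding paragraphs, the argument principle applies on the boundary of a half-annulus. The number of even eigenvalues with $\operatorname{Re}z>0$ would then be finite and constant on $(r_1,1)$. This contradicts (2.5), and Theorem 2(b) is proved.

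## 5. Nonlinear instability

In this section $r$ is fixed, and all integrals are taken in $x$ unless indicated.

### 5.1. Estimates at the free boundary

**Lemma 5.1.** *Let $z$ lie in a compact subset of $\{\operatorname{Re}z>0\}$. Suppose that $\zeta\in\mathcal X$ solves $A(z)\zeta=f\in L^\infty(I)$. Then*

$$\|\zeta/W\|_{L^\infty(I)}+\|\Lambda\zeta\|_{L^\infty(\mathbb R)}\le C(\|f\|_\infty+\|\zeta\|).$$

*Proof.* We may assume that $\|f\|_\infty+\|\zeta\|=1$. Kato's inequality gives

$$
\Lambda|\zeta|+r\operatorname{Re}z\,\frac{|\zeta|}W\le|f|+|\zeta|\quad\text{in }I. \tag{5.1}
$$

It may be tested with $(|\zeta|-\Psi)_+$ for any $0\le\Psi\in X_L$. To see this, test the equation with $\bar\zeta(1-\Psi/|\zeta|)_+\in\mathcal X$. The choice $\Psi=G(|f|+|\zeta|)$ gives $|\zeta|\le\Psi\le C$.

Let $W^\alpha=\min(W,\alpha)=W-(W-\alpha)_+$. On the set $\{0<W<\alpha\}$, monotonicity and symmetry give

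$$\Lambda W^\alpha\ge-r+\frac1\pi\int\frac{(W(x')-\alpha)_+}{(L-x')^2}\,dx' .$$

As $\alpha\to0$, the right side tends to $-r-\Lambda W(L)=0$. Fix $\alpha$ so small that, on this set,

$$\Lambda W^\alpha+r\operatorname{Re}z\,\frac{W^\alpha}W\ge\frac r2\operatorname{Re}z .$$

For large $\kappa$, the function $(|\zeta|-\kappa W^\alpha)_+$ vanishes outside this set. Testing (5.1) with it shows that it vanishes identically. Thus $|\zeta|\le CW$.

The equation now bounds $\Lambda\zeta$ in $I$. Outside $\bar I$ we have $|\Lambda\zeta|\le C|\Lambda W|\le C$. There is no contribution supported at $\pm L$, since $\Lambda\zeta\in H^{-1/2}$. ∎

### 5.2. The entropy identity

Let $(u,\rho)$ solve (2.2) with $E(s)=E(u,\rho)\le1$. Put

$$w=u-W,\qquad p=\rho-P,\qquad \xi=\log\frac uW,\qquad \eta=\log\frac\rho P,$$

where $\xi$ is defined on $I$ and $\eta$ on $\{P>0\}$. Write

$$w=W\xi+R_1,\qquad p=P\eta+R_2 .$$

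Then $R_1,R_2\ge0$ and $E=\int(rR_1+R_2)$. Let $e(\xi)=e^\xi-1-\xi$. Since $|\xi|\le C(e(\xi)^{1/2}+e(\xi))$, we have

$$
\int W|\xi|+\int P|\eta|+\|w\|_{1}+\|p\|_1\le CE^{1/2}. \tag{5.2}
$$

The equations take the form

$$r\,\partial_s\log u=-(\Lambda-1)w-p-\Sigma,\qquad \partial_s\log\rho=w-p-Q .$$

Multiply them by $w$ and $p$ respectively, and integrate. The cross terms cancel, and we obtain

$$
\dot E=-\mathcal D+\|w\|^2,\qquad \mathcal D=[w]^2+\|p\|^2+\int\Sigma u+\int Q\rho . \tag{5.3}
$$

Now let $A(z)\zeta=f$ as in Lemma 5.1, and put $\Phi=\Phi_{z,\zeta}(u,\rho)$. We have $\Sigma=0$ on $I$ and $Q=0$ on $\{P>0\}$. In $I$ we also have $(\Lambda-1)\zeta+\frac{P}{z+P}\zeta=f-\frac{rz}W\zeta$. Hence

$$\dot\Phi=\int_I\Big(\frac{rz\zeta}W-f\Big)w-\int_{I^c}w\,\Lambda\zeta-\int_I\frac{z\zeta}{z+P}\,p .$$

Substitute $w=W\xi+R_1$ and $p=P\eta+R_2$. Lemma 5.1 and (5.2) give

$$
\dot\Phi=z\Phi-\int fw+O(E),\qquad |\Phi|\le CE^{1/2}. \tag{5.4}
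$$

### 5.3. Solutions that stay near the profile

**Proposition 5.2.** *Let $z_0$ be an eigenvalue with $\operatorname{Re}z_0>0$ and eigenfunction $\zeta_0$. There are $E_*,C>0$ such that every solution of (2.2) on $[0,\infty)$ with $\sup_sE(s)\le E_*$ satisfies $|\Phi_{z_0,\zeta_0}(0)|\le CE(0)$.*

*Proof.* Choose $0<\gamma<\frac12\operatorname{Re}z_0$ such that the line $\operatorname{Re}z=\gamma$ contains no eigenvalue. Set

$$\mathcal M=\sup_{s\ge0}e^{-2\gamma s}E(s),\qquad \mathcal I=\int_0^\infty e^{-2\gamma s}(\mathcal D+E)\,ds .$$

By Lemma A.2(iii) and (5.2), $\|w\|^2\le\frac12\mathcal D+CE$. So (5.3) shows that $\mathcal I<\infty$. We will prove that $\mathcal M\le CE(0)$.

**Step 1. Reduction to finitely many projections.** There are $f_1,\dots,f_n\in C_c^\infty(I)$ such that

$$
\|w\|^2\le\frac12[w]^2+C\sum_{i=1}^n\Big|\int f_iw\Big|^2+C\|w\|_{L^1(I^c)}^2 . \tag{5.5}
$$

If not, there is a sequence with $\|w_n\|=1$ and $[w_n]^2\le2$ that tends to $0$ weakly on $I$ and in $L^1(I^c)$. It tends to $0$ in $L^2(I)$ by compactness, and in $L^2(I^c)$ by interpolation with $L^4$. This is a contradiction.

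The last term in (5.5) is at most $CE^2$. Put $F_i=\int f_iw$. Inserting (5.5) in (5.3) gives

$$
\mathcal M+\mathcal I\le CE(0)+CE_*\mathcal I+C\sum_i\int_0^\infty e^{-2\gamma s}|F_i|^2ds . \tag{5.6}
$$

Fix $f=f_i$ and $F=F_i$. Let $\hat F(z)=\int_0^\infty e^{-zs}F\,ds$, with $z=\gamma+i\omega$, and let $\Omega\ge1$.

**Step 2. Bounded frequencies.** For $|\omega|\le\Omega$, apply (5.4) with $\zeta=A(z)^{-1}f$. Multiplying by $e^{-zs}$ and integrating in $s$, we get

$$|\hat F(z)|\le C_\Omega\Big(E(0)^{1/2}+\int_0^\infty e^{-\gamma s}E\,ds\Big).$$

Since $E\le\min(E_*,\mathcal Me^{2\gamma s})$, the last integral is at most $\frac2\gamma(E_*\mathcal M)^{1/2}$.

**Step 3. High frequencies.** Write $F=\tilde F+O(E)$, where $\tilde F=\int fW\xi$. Because $fW\in H^1$,

$$|\tilde F(0)|^2\le CE(0),\qquad |\partial_s\tilde F|^2\le C(\|w\|^2+\|p\|^2)\le C(\mathcal D+E).$$

The Laplace transform of $\tilde F$ is $z^{-1}\big(\tilde F(0)+\widehat{\partial_s\tilde F}\big)$. Plancherel's theorem gives

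$$\int_{|\omega|>\Omega}|\hat F|^2d\omega\le CE(0)+C(\Omega^{-2}+E_*)\mathcal I,$$

with $C$ independent of $\Omega$.

**Step 4. Conclusion.** By Plancherel's theorem and (5.6),

$$\mathcal M+\mathcal I\le C_\Omega\big(E(0)+E_*\mathcal M\big)+C(\Omega^{-2}+E_*)\mathcal I .$$

We choose $\Omega$ large and then $E_*$ small, and obtain $\mathcal M\le CE(0)$. Finally, apply (5.4) with $z=z_0$ and $f=0$. Since $\Phi$ is bounded,

$$|\Phi_{z_0,\zeta_0}(0)|\le C\int_0^\infty e^{-s\operatorname{Re}z_0}E\,ds\le C\mathcal M\le CE(0).\qquad∎$$

### 5.4. Removing the dependence on the blowup time

Assume (2.6), and write $E_0=E(V_0,\phi_0)$. The rescaled solution has data $(TV_0,T\phi_0)$. By (5.2), both $V_0$ and $TV_0$ lie within $CE_*^{1/2}$ of $W$ in $L^1$. Hence $|\log T|\le CE_*^{1/2}$. A direct computation with (5.2) gives

$$
E(TV_0,T\phi_0)\le C(E_0+|\log T|^2). \tag{5.7}
$$

Multiplying the data by $T$ changes $\Phi_{z,\zeta}$ by

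$$\log T\int\zeta\Big(r-\frac P{z+P}\Big).$$

For $(z,\zeta)=(1,W)$, the second identity in (3.1) shows that this integral equals

$$\int(rW-P)=\frac12\int\min(W,1)^2>0 .$$

This identity also holds for $r\le r_0$, since its derivation uses only the profile equation. Proposition 5.2 with $z_0=1$, together with (5.4) and (5.7), gives $|\log T|\le CE_0^{1/2}+C|\log T|^2$. For small $E_*$ we conclude that $|\log T|^2\le CE_0$.

For an eigenvalue $z\ne1$ the integral vanishes, because

$$0=\int\big(WA(z)\zeta-\zeta A(1)W\big)=(z-1)\int\zeta\Big(r-\frac P{z+P}\Big).$$

Proposition 5.2 and (5.7) now yield $|\Phi_{z,\zeta}(V_0,\phi_0)|\le CE_0$.

To violate this inequality, choose a real even $f\in C_c^\infty(I)$ with $\int\zeta f\ne0$. The pair $(We^{\kappa f},P)$ has $|\Phi_{z,\zeta}|=r\kappa|\int\zeta f|$ and $E\le C\kappa^2$. So it violates the inequality for all small $\kappa>0$. Approximate this pair from above, uniformly and in $L^1$, by smooth positive even functions with Gaussian tails. Both $E$ and $\Phi_{z,\zeta}$ converge by dominated convergence. This proves Theorem 2(c).

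## 6. The limiting shape of the slip

We prove Theorem 2(d). Fix a point $x$ at which the hypotheses hold, and let $s=-\log(T-t)$. The state equation integrates to

$$\theta e^\delta=\theta(x,0)+\int_0^te^{\delta}\,dt' .$$

Since $\delta=sU+o(s)$ and $dt=e^{-s}ds$, the logarithm of the right side is $s(U-1)_++o(s)$. Thus $\log\theta=-s\min(U,1)+o(s)$. We have $\partial_s\delta=e^{-s}V$, so (1.1) gives

$$r\log\partial_s\delta=-s\,\Sigma_U+o(s),\qquad \Sigma_U=\Lambda U-\min(U,1)+r .$$

If $\Sigma_U(x)<0$, then $\delta$ grows exponentially in $s$, contrary to the hypothesis. If $\Sigma_U(x)>0$, then $\delta$ is bounded and $U(x)=0$. Hence $U$ satisfies (2.3), and part (a) shows that it is a translate of $W$. The last display also gives the stated rate for $V$. ∎

## 7. Concluding remarks

The self-similar nucleation length for the aging law is well defined for every $a<b$, and it obeys the Rubin–Ampuero law with a bounded error. For $a/b$ near $1$, self-similar nucleation is unstable. The modes counted in (2.5) oscillate in $\log(T-t)$ and grow, relative to the profile, at a rate close to $(T-t)^{-1/2}$. Part (d) explains why the length can remain relevant despite these oscillations. Since $\delta=\int u\,ds$, that part requires only convergence of time averages of the rescaled solution.

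We have not proved that these averages converge for general data, so part (d) is conditional. We have also not constructed the periodic or chaotic solutions seen in [20, 21]. Part (b) establishes the unbounded growth of the unstable spectrum and the imaginary eigenvalues behind the observed cascade. It does not establish the nondegeneracy conditions of the individual Hopf bifurcations.

## Appendix A. Standard facts

Let $H$ be the Hilbert transform, so that $\Lambda=H\partial_x$.

**Lemma A.1.** *For $f\in L^2(I)$, let $Gf\in X_L$ solve $\Lambda Gf=f$ in $I$. In the coordinate $x=L\tanh y$,*

$$Gf=g*\Big(f\,\frac{dx}{dy}\Big),\qquad g(y)=\frac1\pi\log\coth\frac{|y|}2,\qquad \hat g(k)=\frac{\tanh(\pi k/2)}{k}.$$

*Consequently $X_L$ is $H^{1/2}(\mathbb R_y)$, with $[w]^2=\langle\mathcal G^{-1}w,w\rangle_{L^2(dy)}$. The operator $G$ maps $L^2$ to $L^\infty$ and $L^\infty$ to $C^{1/2}(\mathbb R)$. Also $G1=\sqrt{L^2-x^2}$. For $L=1$ and $x=\cos\vartheta$, we have $\Lambda\sin n\vartheta=n\sin n\vartheta/\sin\vartheta$ in $I$.*

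*Proof.* For $L=1$ the Green function is [2]

$$\frac1\pi\log\frac{1-xx'+\sqrt{(1-x^2)(1-x'^2)}}{|x-x'|}.$$

Substituting $x=\tanh y$ gives $g(y-y')$. The Fourier transform follows from $g=\frac2\pi\sum_{n\text{ odd}}e^{-n|y|}/n$. The $L^\infty$ bound holds because the singularity is logarithmic. The Hölder bound is [14, Proposition 1.1]. The last two formulas are the classical Chebyshev identities [18]. ∎

**Lemma A.2.**

*(i) If $v\in L^2$ is supported in $\bar I$ and $\Lambda v=0$ in $I$, then $v=0$.*

*(ii) If $W\in C^{1,1/2}(\mathbb R)$ is supported in $\bar I$, then*

$$\int_I\frac{\Lambda W}{\sqrt{L^2-x^2}}\,dx=0,\qquad \int xW'\,\Lambda W\,dx=0 .$$

*(iii) We have $\|w\|^2\le C[w]\|w\|_1$. In particular, $\|w\|^2\le C|\{w\neq0\}|\,[w]^2$.*

*Proof.* In (i), $Hv$ is constant on $I$. By the theory of the airfoil equation [18, Chapter 4], $v=(c_1+c_2x)/\sqrt{L^2-x^2}$. This is in $L^2$ only if it vanishes.

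For (ii), use the antisymmetry of $H$ and the fact that the Hilbert transform of $\mathbf 1_I(L^2-x^2)^{-1/2}$ vanishes on $I$. The second identity follows from $\int xfHf=\frac1{2\pi}(\int f)^2$ with $f=W'$.

Part (iii) is Nash's inequality, followed by the Cauchy–Schwarz inequality. ∎

**Lemma A.3.** *Let $K_1,K_2$ be Hilbert–Schmidt operators with $1+K_2$ invertible, and put $F=(1+K_2)^{-1}(K_1-K_2)$. Then*

$$\log|{\det}_2(1+K_1)|\le\log|{\det}_2(1+K_2)|+\tfrac12\|F\|_{HS}^2+\|K_2\|_{HS}\|F\|_{HS}.$$

*Proof.* Use the following two facts from [17, Chapter 9]:

$${\det}_2\big((1+K_2)(1+F)\big)={\det}_2(1+K_2)\,{\det}_2(1+F)\,e^{-\operatorname{tr}K_2F},\qquad \log|{\det}_2(1+F)|\le\tfrac12\|F\|_{HS}^2 .\qquad∎$$

**Lemma A.4** ([10, Theorem 4.1.9]). *Let $h_n$ be subharmonic on a connected open set and locally uniformly bounded above. Suppose that $h_n$ does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $\tilde h$. Along this subsequence, $\limsup h_n\le\tilde h$ everywhere, with equality almost everywhere.*
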